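\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dlog}{dlog}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\F}{\mathbb F}
\newcommand{\WW}{\mathbb W}

\begin{document}

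\title[Groupic varieties over global fields]{Strong approximation with Brauer-Manin obstruction for groupic varieties over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Cao and Xu on strong approximation for groupic varieties is extended from linear groups over number fields to all smooth connected algebraic groups over all global fields. If the group is not affine, the Tate-Shafarevich group of its abelian variety quotient is assumed to be finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strong approximation for simply connected semi-simple groups is due to Kneser and Platonov over number fields (see \cite{PR}) and to Margulis and Prasad over function fields (see \cite{Pr}). For other groups one has to take the Brauer-Manin obstruction into account, as Colliot-Th\'el\`ene and Xu proposed in \cite{CTX}. Over number fields, work of Harari and of Demarche led to the theorem of Borovoi and Demarche \cite{BD} on homogeneous spaces of connected groups. Cao and Xu \cite{CX} went beyond homogeneous spaces by treating every smooth equivariant partial compactification of a connected linear group. Cao \cite{Cao} then allowed a dense orbit with connected stabilizers, and the removal of closed subsets of codimension two was studied in \cite{CLX}, \cite{CH} and \cite{WXZ}. All these results on partial compactifications concern linear groups over number fields. Over global function fields, the general results known to us concern homogeneous spaces: see Demarche and Harari \cite{DH} for reductive groups, Rosengarten \cite{RoT} for quotients by pseudo-reductive groups, and \DJ onlagi\'c \cite{Do} for commutative affine groups.

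In this paper we remove from the main theorem of \cite{CX} both the restriction on the field and the linearity of the group. The proof in \cite{CX} starts from a universal torsor over a smooth compactification. The proof in \cite[\S 4]{Cao} combines Harari's formal lemma with a known theorem for the open orbit. Neither carries over to characteristic $p$. Smooth compactifications are not available, Brauer classes can be wildly ramified along the boundary, and the unipotent radical can be wound and non-commutative. In the last case the defect of strong approximation for the group itself is no longer measured by characters.

We keep the idea of using the formal lemma, and prove the wild case of the result on which it rests (Proposition \ref{har}). After a central extension, the group has a normal subgroup which satisfies classical strong approximation, with a solvable quotient $Q$ (Proposition \ref{cover}). At almost all places, every local point of $Q$ is integral up to a central element (Proposition \ref{local}). This allows us to replace the characters of $Q$ by those of a commutative group in which $Q$ is embedded as a subvariety, equivariantly for its center (Proposition \ref{emb}).

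Let $k$ be a global field, with separable closure $k^s$ and algebraic closure $\bar k$. Let $\infty_k$ be its set of archimedean places, which is empty in positive characteristic. We write $k_v$, $O_v$ and $\A_k$ for the completions, their rings of integers and the adeles. Throughout, $S$ is a finite non-empty set of places containing $\infty_k$. We put $S_f=S\setminus\infty_k$ and $k_S=\prod_{v\in S}k_v$, and $\A_k^S$ denotes the adeles away from $S$. An algebraic group is a group scheme of finite type. Kernels and centers are scheme-theoretic. Script letters such as $\mathcal X$ denote integral models outside a large finite set of places. For a variety $X$ over $k$, put
\[ \Br_1(X)=\ker[\Br(X)\to\Br(X_{\bar k})],\qquad X(\A_k)_{\bullet,S}=\prod_{v\in\infty_k}\pi_0(X(k_v))\times X(\A_k^S). \]
Let $\Br_{1,S}(X)\subset\Br_1(X)$ consist of the classes which vanish at every point of $X(k_v)$ for every $v\in S_f$. The Brauer-Manin pairing defines a closed subset $X(\A_k)_{\bullet,S}^{\Br_{1,S}(X)}$ of $X(\A_k)_{\bullet,S}$, which contains $X(k)$.

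For a smooth connected algebraic group $G$, let $G^{av}$ be its largest quotient which is an abelian variety. Let $G^{per}$ be the last term of its derived series. It is smooth, connected, affine and perfect.

\begin{definition} Let $G$ be a smooth connected algebraic group over $k$.

(1) As in \cite{CX}, a $G$-groupic variety is a geometrically integral variety which contains $G$ as an open subset and to which the action of $G$ by left translations extends.

(2) We call $G$ $S$-isotropic if every non-trivial quotient of $G^{per}$ contains $\Gm$ over $k_v$ for some $v\in S$.
\end{definition}

If $k$ is a number field or $G$ is reductive, condition (2) is the usual one: $G'(k_S)$ is not compact for each simple factor $G'$ of the simply connected covering of the semi-simple part. It is empty if $G$ is solvable. Our main result is the following.

\begin{thm}\label{main} Let $k$ be a global field and $G$ a smooth connected $S$-isotropic algebraic group over $k$. If $G$ is not affine, assume that $\Sha^1(k,G^{av})$ is finite. Then for every smooth $G$-groupic variety $X$, the set $G(k)$ is dense in
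\[ X(\A_k)_{\bullet,S}^{\Br_{1,S}(X)}. \]
In particular, $X$ satisfies strong approximation with respect to $\Br_1(X)$ off $S$.
\end{thm}

The main theorem of \cite{CX} is the case where $k$ is a number field, $G$ is affine and $S=\infty_k$. Theorem \ref{main} includes the characteristics $2$ and $3$ and imposes nothing on the unipotent radical. Since only $\Br_{1,S}(X)$ is used, it determines the closure of $X(k)$ exactly. This matters over function fields, where the Brauer-Manin set of an affine variety in $X(\A_k)$ is already reduced to $X(k)$ (compare \cite{HV}). We do not treat dense orbits with non-trivial stabilizers.

\begin{cor}\label{cor} Let $G$ be a smooth connected affine group over a global function field $k$, and let $X$ be a smooth $G$-groupic variety.

(1) If $X$ is proper, then $G(k)$ is dense in $X(\A_k)^{\Br_1(X)}$.

(2) If $G$ is reductive and $S$-isotropic, $k^s[X]^\times=(k^s)^\times$ and $H^1(k,\Pic(X_{k^s}))=0$, then $G(k)$ is dense in $X(\A_k^S)$.
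\end{cor}

In \S 2 we detect ramification of Brauer classes by integral points. In \S 3 we construct the quotient $Q$, and in \S 4 we study its local and adelic points. Theorem \ref{main} and Corollary \ref{cor} are proved in \S 5. The appendix shows that over function fields neither the isotropy condition nor the condition $S\ne\emptyset$ can be dropped.

\section{Preliminary on ramified Brauer classes}

Over number fields the following result is Harari's theorem (\cite[Th\'eor\`eme 2.1.1]{Ha}, \cite[Theorem 13.4.1]{CTS}). For classes of order prime to the characteristic, see also \cite{LA}. In the wild case, the pair $(\omega_1,\omega_2)$ below is Kato's refined Swan conductor \cite{Ka}. The idea of reading it off from the values at nearby points appears in \cite{BN}, for ramification along a special fiber; see also \cite{KM}.

\begin{prop}\label{har} Let $X$ be a smooth integral variety over a global field $k$, let $U\subset X$ be a dense open subset and let $\alpha\in\Br(U)$. If $\alpha$ vanishes on $U(k_v)\cap\mathcal X(O_v)$ for almost all $v$, then $\alpha\in\Br(X)$.
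\end{prop}

\begin{proof} We may assume that $k$ has characteristic $p>0$ and that $\alpha$ has prime power order. By purity (\cite[\S 3.7]{CTS}), it is enough to show that $\alpha\in\Br(R)$ for the local ring $R$ of each prime divisor $D$ of $X$.

Let $C$ be a smooth affine curve over $\F_p$ with function field $k$. Remove from $C$ the exceptional places and the places whose residue field has at most $4$ elements. We shrink $\mathcal X$ freely around the generic point of $D$. Thus we may assume that $\mathcal X$ is affine and smooth over $C$, that the closure $\mathcal D$ of $D$ has an equation $\pi$, and that $\alpha\in\Br(\mathcal X\setminus\mathcal D)$. We may also assume that there are units $y_1,\dots,y_d$ such that $(\pi,y_1,\dots,y_d)$ are \'etale coordinates of $\mathcal X$ over $\F_p$.

Call a closed point $z\in\mathcal D$ above $v\in C$ \emph{good} if its residue field $\kappa$ equals that of $v$. The fiber of $\mathcal D$ at $v$ has $O(Nv^{r(d-1)})$ points of degree $r$, so the sum of $Nz^{-d}$ over the other points converges. Hence the good points have Dirichlet density one. They are therefore Zariski dense, and by Chebotarev's theorem no non-trivial cyclic \'etale covering of $\mathcal D$ splits at all of them.

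For a good point $z$, consider arcs $\gamma:\mathrm{Spec}\,\kappa[[\pi]]\to\mathcal X$ of the form
\[ y=y(z)+\pi w+O(\pi^2),\qquad w\in\kappa^d. \]
Since $\mathcal X\to C$ is smooth, the induced map $O_v\to\kappa[[\pi]]$ is an isomorphism for all $w$ outside at most one affine hyperplane. We then call $\gamma$ \emph{admissible}. An admissible arc is a point of $U(k_v)\cap\mathcal X(O_v)$, so it satisfies $\gamma^*\alpha=0$.

If the order of $\alpha$ is prime to $p$, the invariant of $\gamma^*\alpha$ is, up to sign, the value of the residue of $\alpha$ on the Frobenius at $z$. So the residue is zero and $\alpha\in\Br(R)$.

Suppose that the order of $\alpha$ is a power of $p$. By induction $p\alpha\in\Br(R)$. The group $\Br(R)$ is $p$-divisible by \cite{KOS}, and each of its elements vanishes on $\mathcal X(O_v)$ after shrinking $\mathcal X$. We may therefore assume that $p\alpha=0$. Then $\alpha$ is in the image of the homomorphism
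\[ \Omega^1_{k(X)/\F_p}\longrightarrow\Br(k(X)),\qquad a\dlog b\mapsto[a,b), \]
which kills exact forms and the forms $(a^p-a)\dlog b$ (\cite[\S 9.2]{GS}). Choose a representative
\[ \omega=\pi^{-n}(a\dlog\pi+\eta),\qquad \eta=\sum_i a_i\,dy_i,\qquad a,a_i\in R, \]
with $n\geq0$ minimal. Schmid's formula (\cite[XIV, \S 5]{Se}) gives
\begin{equation}\label{schmid} \Tr_{\kappa/\F_p}\res(\gamma^*\omega)=0\quad\text{for every admissible }\gamma. \end{equation}
A bar will denote restriction to $\mathcal D$.

If $n=0$, then \eqref{schmid} says that $\Tr\bar a(z)=0$ at all good points. By Chebotarev's theorem, $a=b^p-b+\pi c$ with $b,c\in R$. So $\alpha$ is represented by
\[ c(1+\pi)\dlog(1+\pi)+\sum_i a_iy_i\dlog y_i, \]
and it lies in $\Br(R)$.

It remains to exclude $n\geq1$. One has
\[ d\omega=\pi^{-n}\big((da+n\eta)\wedge\dlog\pi+d\eta\big). \]
Put $\omega_1=d\bar a+n\bar\eta$ and $\omega_2=d\bar\eta$. We claim that they are not both zero. Suppose that they are. If $p\nmid n$, the representative $\omega+n^{-1}d(\pi^{-n}a)$ contradicts the minimality of $n$. If $p\mid n$, then $\bar a=\bar b^p$, and $\bar\eta=d\bar c+\sum\bar b_i^p\dlog y_i$ by Cartier's theorem. Up to terms of lower order, $\omega$ is then
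\[ (\pi^{-n/p}b)^p\dlog\pi+\sum_i(\pi^{-n/p}b_i)^p\dlog y_i+d(\pi^{-n}c), \]
which again contradicts minimality. This proves the claim.

Fix $m\geq1$. For $w,u\in\kappa^d$, let $\gamma_{w,u}$ be the arc $y=y(z)+\pi w+\pi^mu$, and put $r(w,u)=\res(\gamma_{w,u}^*\omega)$. Expand $\gamma_{w,u}^*\omega$ in powers of $u$. Up to an exact form, the linear term is $\pi^m\gamma_{w,0}^*(\iota_ud\omega)$, where $\iota_u$ is contraction with $\sum u_i\,\partial/\partial y_i$. The higher terms lie in $\pi^{2m-n}\kappa[[\pi]]\dlog\pi$. Their residue is zero if $2m>n$, and it does not depend on $w$ if $2m=n$.

If $\omega_1\neq0$, take $m=n$ and a good point $z$ with $\omega_1(z)\ne0$. Then
\[ r(w,u)-r(w,0)=\omega_1(z)(u). \]
If $\omega_1=0$, then $\omega_2\neq0$ and $n\omega_2=d\omega_1=0$. So $p\mid n$, and the form $\pi^nd\omega$ is regular. Take $m=n-1$ and a good point $z$ with $\omega_2(z)\neq0$. Then $2m\ge n$ and
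\[ r(w,u)-r(w,0)=\omega_2(z)(u,w)+h(u), \]
where $h(u)$ does not depend on $w$. In both cases there is $u$ such that this difference has non-zero trace for at least half of all $w$. The proportion of $w$ for which $\gamma_{w,0}$ or $\gamma_{w,u}$ is not admissible is at most $2/|\kappa|<1/2$. This contradicts \eqref{schmid}.
\end{proof}

\section{Pull-back of simply connected coverings}

We first recall what we need about algebraic groups in characteristic $p$. A smooth connected unipotent group has a largest split subgroup. Its formation commutes with separable extensions, and the quotient is wound. Tori act trivially on wound groups. These facts are in \cite[B.3.4 and B.4.4]{CGP}. The group of points of a wound group over a local field is compact by \cite[VI.2.1]{Oe}.

Let $F$ be a field with $[F:F^p]=p$, such as $k$, $k_v$ or $k^s$. Call an $F$-group \emph{basic} if it is semi-simple, absolutely simple and simply connected, or basic exotic, or basic non-reduced in the sense of \cite{CGP}. The last two types occur only for $p\le3$. The following facts are in \cite[\S\S 7.1--7.3, \S 9.9 and Theorem 10.2.1]{CGP}; see also \cite[\S 2.3]{Con}.

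\begin{itemize}
\item[(P1)] A perfect pseudo-reductive $F$-group is a central quotient of a product $\prod_i\Res_{F_i/F}(G_i)$, where $F_i/F$ is finite and $G_i$ is basic.
\item[(P2)] A basic group surjects onto a Weil restriction of an absolutely simple simply connected semi-simple group, by a homomorphism which is bijective on $F$-points and on $H^1(F,-)$. It is a homeomorphism on $F$-points if $F$ is local, and on adelic points if $F$ is global.
\item[(P3)] Let $F$ be separably closed. A basic group $G_0$ has a simply connected semi-simple Levi subgroup $L$, with maximal torus $T$. Let $F'$ be the field of definition of the geometric unipotent radical, and let $\xi:G_0\to\Res_{F'/F}(L_{F'})$ be the natural map. For the simple roots $a$ of $L$ there are fields $F\subset F_a\subset F'$ such that $\xi$ maps the Cartan subgroup $Z_{G_0}(T)$ isomorphically onto $\prod_a\Res_{F_a/F}(a^\vee(\Gm))$, and $\xi(G_0(F))$ contains the root elements $x_{-a}(c)$ for all $c\in F_a$.
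\end{itemize}

\begin{lem}\label{lie} Let $F$ be separably closed and let $P$ be a product as in (P1). Then $\Lie(P)$ is spanned by the vectors $\Ad(g)e-e$ with $g\in P(F)$ and $e\in\Lie(P)$.
\end{lem}

\begin{proof} We may assume that $P=G_0$ is basic. The span $\mathfrak n$ of these vectors is a $G_0$-submodule which contains all weight spaces of $T$ of non-zero weight. Let $e_a\in\Lie(L)$ be the root vector of a simple root $a$, and choose $g$ with $\xi(g)=x_{-a}(c)$. The component of weight zero of $\Ad(g)e_a$ lies in $\mathfrak n$, and $d\xi$ maps it to $\pm c\cdot da^\vee(1)$. By (P3) these components span the weight space of weight zero.
\end{proof}

\begin{lem}\label{perfect} Let $k$ be a global function field. Let $N_0$ be a smooth connected affine perfect $k$-group such that the reductive quotient of $(N_0)_{\bar k}$ is simply connected. Then $N_0$ is an extension of a product $P=\prod_i\Res_{k_i/k}(G_i)$, with $G_i$ basic, by a split unipotent group.
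\end{lem}

\begin{proof} Let $R$ be the $k$-unipotent radical of $N_0$. By (P1), $N_0/R=P/Z_1$ with $P$ as in the statement and $Z_1$ central. By simple connectedness, $Z_1$ has trivial image in the reductive quotient of $P_{\bar k}$. Over $k^s$, (P3) embeds $Z_1$ in a product of Weil restrictions of tori, by maps which are adjoint to the components of the map to this reductive quotient. Hence $Z_1=1$.

Divide $N_0$ by the largest split subgroup of $R$. We may then assume that $R$ is wound, and we have to show that $R=1$. A perfect group is generated by its tori (\cite[A.2.11]{CGP}), so $R$ is central.

Choose a place $v$ at which a maximal torus of $P$ splits. By (P2), the topological group $P(k_v)$ is a product of simply connected Chevalley groups over local fields of characteristic $p$. It is perfect, so the homomorphism $P(k_v)\to H^1(k_v,R)$ is trivial. Thus $N_0(k_v)$ is a topological central extension of $P(k_v)$ by the pro-$p$ group $R(k_v)$. By Moore's theorem \cite[Theorem 10.4]{Mo}, the topological fundamental group of each factor of $P(k_v)$ is a quotient of the group of roots of unity of its local field, so it has order prime to $p$. The extension therefore splits modulo every open subgroup of $R(k_v)$. It follows that the commutator subgroup of $N_0(k_v)$ injects into $P(k_v)$.

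Let $c:N_0^{2m}\to N_0$ be the product of $m$ commutators, and let $\bar c$ be its composition with $N_0\to P$. For large $m$ the map $c$ is dominant, and $\bar c$ is smooth at some point $(g_1,1,\dots,g_m,1)$ by Lemma \ref{lie}. Choose a $k_v$-point at which $c$ is flat and $\bar c$ is smooth. The component of the fiber of $\bar c$ through this point has a Zariski dense set of $k_v$-points. By the previous paragraph $c$ is constant on them, so this component lies in a fiber of $c$. Comparing dimensions gives $\dim N_0\leq\dim P$, and $R=1$.
\end{proof}

From now on $k$ is any global field and $G$ is as in Theorem \ref{main}. We use \cite{Bri} for the structure of non-affine groups. In particular, a smooth connected group $Q$ has a smooth connected central subgroup $Q_{ant}$ with $Q/Q_{ant}$ affine, and $Q_{ant}$ is semi-abelian in characteristic $p$. The kernel of $Q\to Q^{av}$ is affine.

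\begin{prop}\label{cover} There are exact sequences of smooth connected groups
\[ 1\to Z_0\to H\xrightarrow{\rho}G\to1\qquad\text{and}\qquad 1\to N\to H\xrightarrow{\psi}Q\to1 \]
with the following properties.

(1) $Z_0$ is central, and $\rho$ has sections locally for the Zariski topology.

(2) $N(k)$ is dense in $N(\A_k^S)$, and $N$-torsors over $k$ satisfy the Hasse principle. Moreover $H^1(k_v,N)=1$ for $v\notin\infty_k$, and $N(k_v)$ is connected for $v\in\infty_k$.

(3) In characteristic $0$ the group $Q$ is semi-abelian. In characteristic $p$ the derived group of $Q$ is wound unipotent, and $Q$ has a central semi-abelian subgroup $E$ with $Q/E$ unipotent. In both cases $Q^{av}=G^{av}$.
\end{prop}

\begin{proof} Conjugation maps $G_{\bar k}$ onto the adjoint group $\overline G$ of the reductive quotient of $G^{per}_{\bar k}$. Choose a finite extension $k_1/k$ over which this map is defined and $\overline G$ is split. Take a central extension
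\[ 1\to\Gm^r\to\overline H\to\overline G\to1 \]
over $k_1$, where $\overline H$ is reductive with simply connected derived group. Let $H$ be the pull-back of $\Res_{k_1/k}(\overline H)$ along $G\to\Res_{k_1/k}(\overline G)$. Then $Z_0=\Res_{k_1/k}(\Gm^r)$, which gives (1).

Put $N_0=H^{per}$. It surjects onto $G^{per}$ with central kernel. The reductive quotient of $(N_0)_{\bar k}$ maps to $\overline G$ by a central isogeny which factors through the derived group of $\overline H$, so it is simply connected. Hence $N_0$ is an extension of a product $P=\prod P_i$ by a split unipotent group. Here each $P_i$ is a Weil restriction of a basic group (Lemma \ref{perfect}), or of an absolutely simple simply connected group in characteristic $0$. The quotient of $P_i$ by its center is a non-trivial quotient of $G^{per}$. So it contains $\Gm$ over $k_v$ for some $v\in S$, and then so does $P_i$. Thus $P_i(k_S)$ is not compact.

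By (P2) and the classical theorems on simply connected semi-simple groups (\cite[Chapters 6 and 7]{PR}, \cite{Pr}, \cite[\S 5.1]{Con}), the group $P$ has the properties in (2). In characteristic $p$ one also has $H^1(k,P)=1$.

Let $N\supset N_0$ be a normal subgroup of $H$, of maximal dimension, such that $N/N_0$ is split unipotent. In characteristic $0$ it is a semi-direct product of a unipotent group and $P$. In characteristic $p$ it is a successive extension of groups which satisfy strong approximation off $S$ and have trivial $H^1$ over $k$ and over each $k_v$. In both cases (2) follows.

The group $Q=H/N$ is solvable and has no non-trivial split unipotent normal subgroup. So it is semi-abelian in characteristic $0$. In characteristic $p$ its derived group $D$ is unipotent, and hence wound. A maximal torus of $Q/Q_{ant}$ acts on $Q$ by conjugation. It acts trivially on $D$ and on $Q/D$, hence on $\Lie(Q)$ and on $Q$. Its preimage $E$ in $Q$ is therefore central and semi-abelian, and $Q/E$ is unipotent. Finally $Q^{av}=H^{av}=G^{av}$, because $Z_0$ and $N$ are smooth, connected and affine.
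\end{proof}

\section{Local and adelic points of the solvable quotient}

We keep the notation of Proposition \ref{cover}, and we write $Z$ for the center of $Q$. It need not be smooth or connected. The next two results are close to theorems on N\'eron models and on the rigidity of wound groups in \cite{OS} and \cite{RoR}. We give direct proofs of the forms we need.

\begin{lem}\label{wound} Let $D$ be a wound unipotent group over a global function field $k$. For a place $v$, let $O=\overline{\F}_p[[\pi]]$ be the completed maximal unramified extension of $O_v$, with fraction field $F$. For almost all $v$, the index of $\mathcal D(O)$ in $D(F)$ is finite.
\end{lem}

\begin{proof} A smooth surjective homomorphism over $O$ is surjective on $O$-points, so the assertion is stable under extensions. By \cite[B.3.3, B.1.13 and B.1.7]{CGP}, we may thus assume that $D\subset\Ga^n$ is given by an equation
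\[ \sum_i c_ix_i^{q_i}+f(x)=0. \]
Here the $q_i$ are powers of $p$, the polynomial $f$ is a linear combination of monomials $x_i^{p^l}$ with $p^l<q_i$, and $\sum c_ix_i^{q_i}$ has no non-trivial zero over $k$.

Let $q=\max q_i$ and $t\in k\setminus k^p$. The last condition says that the elements $c_it^{jq_i}$, for $0\le j<q/q_i$, are linearly independent over $k^q$. Complete them to a basis of $k$ over $k^q$. For almost all $v$ this is a basis of $O$ over $O^q$, because $1,t,\dots,t^{q-1}$ is one. We may also assume that $f$ has coefficients in $O$. Let $\lambda_i:F\to F$ be the $F^q$-linear map which sends each $c_it^{jq_i}$ to $t^{jq_i}$ and kills the other basis vectors. It preserves $O$, so it raises pole orders by less than $q$. Applying it to the equation of $D$ gives
\begin{equation}\label{contract} x_i^{q_i}=-\lambda_i(f(x))\qquad\text{for }x\in D(F). \end{equation}

If $e$ is the largest pole order of the $x_i^{q_i}$, then \eqref{contract} gives $e\le e/p+q$, so $e\le2q$. Write $x_i\equiv\sum_{j=1}^{2q}x_{ij}\pi^{-j}$ modulo $O$, with $x_{ij}\in\overline{\F}_p$. The coefficient of $\pi^{-jq_i}$ in \eqref{contract} expresses $x_{ij}^{q_i}$ as a fixed linear combination of monomials $x_{i'j'}^{p^l}$ with $p^l<q_{i'}$. Give $x_{ij}$ the weight $1/q_i$. Each of these equations rewrites $x_{ij}^{q_i}$ in terms of monomials of smaller weight, so together they define a finite scheme. Hence only finitely many polar parts occur. Two points of $D(F)$ with the same polar part differ by an element of $\mathcal D(O)$.
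\end{proof}

\begin{prop}\label{local} The quotient $Q(k_v)/Z(k_v)$ is compact for every $v$, and
\[ Q(k_v)=\mathcal Q(O_v)\cdot Z(k_v)\qquad\text{for almost all }v. \]
\end{prop}

\begin{proof} In characteristic $0$ one has $Q=Z$. Assume that the characteristic is $p$, and let $D$ be the derived group of $Q$. Since $Q(k^s)$ is dense, there are a finite separable extension $k_1/k$ and points $g_1,\dots,g_r\in Q(k_1)$ whose common centralizer is $Z_{k_1}$. The unipotent group $(Q/Z)_{k_1}$ acts by conjugation on the affine variety $\prod_iD_{k_1}g_i$, and its orbits are closed. So
\begin{equation}\label{comm} (Q/Z)_{k_1}\longrightarrow D_{k_1}^r,\qquad g\mapsto([g,g_i])_i \end{equation}
is a closed immersion. As $D$ is wound, $(Q/Z)(k_v)$ is compact. The group $Q(k_v)/Z(k_v)$ is isomorphic to a locally closed, hence closed, subgroup of it by \cite[Th\'eor\`eme 1.2]{GGM}. This proves the first assertion.

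Now exclude finitely many places $v$. With the notation of Lemma \ref{wound}, we may assume that $k_1\subset F$, that $g_i\in\mathcal Q(O)$, and that \eqref{comm} extends to a closed immersion over $O$. Let $g\in Q(k_v)$ and consider the morphism $[g,-]:Q_F\to D_F$. The preimages of the finitely many cosets of $\mathcal D(O)$ form a partition of $\mathcal Q(O)$. Each part is defined by the integrality of finitely many regular functions on $Q_F$. For large $n$, the partition therefore comes from a partition of $\mathcal Q(O/\pi^n)$ into Zariski closed subsets. But $\mathcal Q(O/\pi^n)$ is a connected algebraic group over $\overline{\F}_p$. So there is only one part, and $[g,\mathcal Q(O)]\subset\mathcal D(O)$. By \eqref{comm}, the image $\bar g$ of $g$ in $Q/Z$ is an $O_v$-point.

The fiber of $Q/E\to Q/Z$ at $\bar g$ is a torsor over $O_v$ under a model $\mathcal M$ of the commutative affine group $M=Z/E$. It is trivial over $k_v$. For every commutative affine algebraic group $M$, the map $H^1(O_v,\mathcal M)\to H^1(k_v,M)$ of flat cohomology groups is injective for almost all $v$ (\cite[\S 1.2]{RoD}). So $\bar g$ lifts to an $O_v$-point of $Q/E$. By the theorems of Lang and Hensel, it lifts further to $\mathcal Q(O_v)$.
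\end{proof}

We turn to adelic characters. Below, $\WW$ is a finite product of groups $\WW_n$ of truncated Witt vectors in characteristic $p$, and $\WW=0$ in characteristic $0$. For a group $J$ we regard $J(k_v)$ as a subgroup of $J(\A_k)$.

\begin{lem}\label{char} Let $E$ be a semi-abelian variety over a global field $k$ such that $\Sha^1(k,E^{av})$ has finite exponent. Let $J$ be a quotient of $E\times\WW$ by a finite subgroup scheme, with maximal torus $T$.

(1) The group $J(\A_k)/(J(k)+T(k_S))$ is quasi-compact.

(2) Let $\chi$ be a continuous character of finite order of $J(\A_k)$ which is trivial on $J(k)$. Then there is $\beta\in\Br_1(J)$ with $\inv_v\beta(x)=\chi(x)$ for all $v$ and all $x\in J(k_v)$.
\end{lem}

\begin{proof} (1) The group $J$ is an extension of an abelian variety $A$ by $T\times V$, with $V$ split unipotent. The map $J(\A_k)\to A(\A_k)$ is open, so its image is compact. It remains to recall that $V(\A_k)/V(k)$ and $T(\A_k)/T(k)T(k_S)$ are quasi-compact.

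(2) We first show that a character $\chi_0$ of $\WW_n(\A_k)/\WW_n(k)$ is killed by some isogeny $\WW_n\to\WW_n$. The dual of $\A_k/k$ is a $k$-vector space of dimension one, and $[k:k^p]$ is finite. By the Verschiebung filtration, the dual of $\WW_n(\A_k)/\WW_n(k)$ is therefore a $\WW_n(k)$-module of finite length. Let $\sigma$ be the endomorphism of $\WW_n$ which raises the coordinates to the $p$-th power. The submodule generated by the characters $\chi_0\circ\sigma^i$ is finitely generated. So for some $l$ and some $a_i\in\WW_n(k)$, the endomorphism
\[ x\mapsto\sigma^l(x)-\sum_{i<l}\sigma^i(a_ix) \]
kills $\chi_0$. It acts on each graded piece $\Ga$ by a monic polynomial, so it is an isogeny.

As $\chi$ has finite order, we obtain an isogeny $f_0:E\times\WW\to J$ with $\chi\circ f_0=0$. The first cohomology group of a torus has finite exponent, so some integer $m\geq1$ kills $\Sha^1(k,E)$. Put $f=f_0\circ(m,1)$, $M=\ker f$ and $M_0=\ker f_0$. Let $\delta$ and $\delta_0$ be the connecting maps of $f$ and $f_0$ in flat cohomology. For $c\in H^1(k,\widehat M)$, where $\widehat M$ is the Cartier dual, let $\beta_c\in\Br_1(J)$ be the cup product of $c$ with the class of the $M$-torsor $f$. It defines the character
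\[ \chi_c(x)=\sum_v\inv_v\beta_c(x_v)=\sum_v\inv_v(\delta(x_v)\cup c) \]
of $J(\A_k)/J(k)$.

Suppose that $\chi_c(x)=0$ for all $c$. By the Poitou-Tate sequence for finite commutative group schemes \cite{Ces}, the family $(\delta(x_v))_v$ comes from a class in $H^1(k,M)$. Its image in $H^1(k,E\times\WW)=H^1(k,E)$ is locally trivial, hence killed by $m$. Its image in $H^1(k,M_0)$ is therefore $\delta_0(j)$ for some $j\in J(k)$. Then $x_v-j$ is in the image of $(E\times\WW)(k_v)$ under $f_0$ for every $v$, and $\chi(x)=0$.

Thus $\chi$ vanishes on the common kernel of the $\chi_c$. All these characters are killed by one integer $e\ge1$, and $J(\A_k)/\overline{J(k)+eJ(\A_k)}$ is compact by (1). The $\chi_c$ form a group, so Pontryagin duality gives $\chi=\chi_c$ for some $c$.
\end{proof}

\begin{prop}\label{emb} There are a commutative algebraic group $J$ containing $Z$ and a closed immersion of varieties $\Phi:Q\to J$, with $\Phi(1)=0$ and $\Phi(zy)=z+\Phi(y)$ for $z\in Z$, such that:

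(1) $J/Z$ is unipotent;

(2) $J(\A_k)/(J(k)+Z(k_S))$ is quasi-compact;

(3) for every continuous character $\chi$ of finite order of $J(\A_k)/J(k)$, there is $\beta\in\Br_1(Q)$ with $\inv_v\beta(y)=\chi(\Phi(y))$ for all $v$ and all $y\in Q(k_v)$.
\end{prop}

\begin{proof} If $Q$ is semi-abelian, take $J=Q$ and apply Lemma \ref{char}. So we may assume that the characteristic is $p$.

We first work over the perfect closure of $k$. Let $Q_u$ be the unipotent radical of the largest smooth connected affine subgroup of $Q$. Since $Q/Q_u$ is semi-abelian and $Q/E$ is unipotent, one has
\[ Q=(E\times Q_u)/M,\qquad Z=(E\times Z_u)/M, \]
where $Z_u=Z\cap Q_u$ and the finite group $M=E\cap Q_u$ is embedded anti-diagonally. Embed the commutative unipotent group $Z_u$ in some $\WW_n^r$ (\cite[V, \S 1]{DG}). The $Z_u$-torsor $Q_u\to Q_u/Z_u$ induces a $\WW_n^r$-torsor, which is trivial because the base is affine. This gives a $Z_u$-equivariant morphism $Q_u\to\WW_n^r$. Together with a closed immersion of varieties $Q_u/Z_u\to\Ga^s$, it gives a $Z_u$-equivariant closed immersion $Q_u\to\WW=\WW_n^r\times\Ga^s$. By descent we obtain a closed immersion
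\[ \phi:Q\longrightarrow J'=(E\times\WW)/M, \]
which is equivariant for the subgroup $Z\subset J'$. After a translation, $\phi(1)=0$.

All this is defined over $k'=k^{1/q}$ for some power $q$ of $p$. Put $J=\Res_{k'/k}(J')$, and let $\Phi$ be the closed immersion adjoint to $\phi$. The kernel of $J_{k'}\to J'$ and the quotient $J'/E_{k'}$ are unipotent, which gives (1).

The abelian variety $E^{av}$ is isogenous to $Q^{av}=G^{av}$. Under the isomorphism $k'\to k$ given by the $q$-th power, $E^{av}_{k'}$ becomes the Frobenius twist of $E^{av}$, which is again isogenous to $G^{av}$. So $\Sha^1(k',E^{av})$ has finite exponent, and Lemma \ref{char} applies to $J'$ over $k'$. The places of $k$ and $k'$ correspond bijectively, and $J(\A_k)=J'(\A_{k'})$. If $T$ is the maximal torus of $E$, then $T(k'_S)/T(k_S)$ is compact, because $T$ has the same split rank over $k_v$ and $k'_v$. This gives (2).

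For (3), let $\beta'\in\Br_1(J')$ be given by Lemma \ref{char}. The $q$-th power map $\mathcal O_Q\otimes_kk'\to\mathcal O_Q$ defines a morphism of schemes $h:Q\to Q_{k'}$ lying over the isomorphism $k'\to k$. Hence $\beta=h^*\phi^*\beta'$ lies in $\Br_1(Q)$. For $y\in Q(k_v)$, the class $\beta(y)$ is the image of $\beta'(\phi(y))$ under the isomorphism of local fields $k'_v\to k_v$ given by the $q$-th power. Such an isomorphism preserves invariants.
\end{proof}

\section{Proof of main Theorem \ref{main}}

Let $W=\prod_vW_v$ be an open subset of $X(\A_k)$ of the following form. For $v\in\infty_k$, the set $W_v$ is a connected component of $X(k_v)$. For $v\in S_f$, it is $X(k_v)$. For $v\notin S$ it is compact and open, and it is $\mathcal X(O_v)$ for almost all $v$. Assume that $W$ contains a point $(x_v)$ orthogonal to $\Br_{1,S}(X)$. We have to show that $W$ meets $G(k)$. Put
\[ Y_v=\{\psi(h):\ h\in H(k_v),\ \rho(h)\in W_v\}\subset Q(k_v),\qquad Y=Q(\A_k)\cap\prod_vY_v. \]

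\begin{lem}\label{lift} If $Y$ meets $Q(k)$, then $W$ meets $G(k)$.
\end{lem}

\begin{proof} Let $y\in Y\cap Q(k)$. The fiber $H_y=\psi^{-1}(y)$ is an $N$-torsor with points everywhere locally, so $H_y\cong N$ by Proposition \ref{cover}. The open sets $H_y(k_v)\cap\rho^{-1}(W_v)$ are non-empty, and for almost all $v$ they contain all integral points of $H_y$. For $v\in S$ they are equal to $H_y(k_v)$; at an archimedean place this holds because $N(k_v)$ is connected. Strong approximation for $N$ gives $h\in H_y(k)$ with $\rho(h)\in W$.
\end{proof}

Since $H$ acts on $X$ and $\psi$ is smooth, each $Y_v$ is stable under left translation by an open subgroup of $Q(k_v)$. For almost all $v$, the map $\mathcal H(O_v)\to\mathcal Q(O_v)$ is surjective, so $Y_v$ contains $\mathcal Q(O_v)$ and is stable under it. For $v\in S_f$ one has $Y_v=Q(k_v)$, because $H^1(k_v,N)=1$. Hence the stabilizer $K$ of $Y$ in $Z(\A_k)$ is an open subgroup containing $Z(k_{S_f})$. It also contains $\psi(Z_0(\A_k))$.

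\begin{lem}\label{compact} There is a subgroup $\Lambda$ of $J(k_{S_f})$ containing $\Phi(Q(k_{S_f}))$ such that
\[ C=J(\A_k)/(K+\Lambda+J(k)) \]
is a profinite group in which $Z(\A_k)$ has finite image.
\end{lem}

\begin{proof} Since $J/Z$ is affine, $(J/Z)(k)$ is discrete in $(J/Z)(\A_k)$. Its preimage $J_1$ in $J(\A_k)$ is thus a closed subgroup in which $Z(\A_k)$ is open. So $K+J(k)$ is open in $J_1$ and closed in $J(\A_k)$. The group $C'=J(\A_k)/(K+J(k))$ is totally disconnected. It is compact by Proposition \ref{emb}(2), as $K$ contains a subgroup of finite index of $Z(k_S)$. The image of $J_1$ in $C'$ is discrete, hence finite.

In characteristic $0$ one has $J=Z=Q$, and we take $\Lambda=Q(k_{S_f})\subset K$. In characteristic $p$, let $J_0$ be a compact open subgroup of $J(k_S)$. By Proposition \ref{local}, the set $\Phi(Q(k_S))$ meets only finitely many cosets of $J_0+Z(k_S)$. Let $\Lambda$ be the group generated by these cosets. As $J/Z$ is killed by a power of $p$, the index of $J_0+Z(k_S)$ in $\Lambda$ is finite. So $\Lambda$ has compact image in $C'$.
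\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $\theta:Q(\A_k)\to C$ and $\theta_v:Q(k_v)\to C$ be the continuous maps induced by $\Phi$. They need not be homomorphisms, but
\[ \theta(y)=\sum_v\theta_v(y_v)\qquad\text{and}\qquad\theta_v(zy_v)=\theta_v(z)+\theta_v(y_v)\quad\text{for }z\in Z(k_v). \]
Moreover $\theta_v=0$ for $v\in S_f$. Put $Z_v=Y_v\cap Z(k_v)$. By Proposition \ref{local}, there is a finite set $\Sigma\supset S$ such that
\begin{equation}\label{yv} W_v=\mathcal X(O_v)\qquad\text{and}\qquad 1\in Y_v=\mathcal Q(O_v)\cdot Z_v\qquad\text{for }v\notin\Sigma. \end{equation}
The sets $\theta_v(Z_v)$ lie in one finite subgroup of $C$ by Lemma \ref{compact}. As in Harari's formal lemma, let $C_1$ be the finite group generated by the elements which belong to $\theta_v(Z_v)$ for infinitely many $v$. After enlarging $\Sigma$, one has $\theta_v(Z_v)\subset C_1$ for all $v\notin\Sigma$.

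\emph{Step 1. Characters of $C/C_1$ give classes in $\Br_{1,S}(X)$.} Let $\chi$ be a continuous character of $C/C_1$, and let $\beta_\chi\in\Br_1(Q)$ be given by Proposition \ref{emb}(3). Fix a section $s:U\to H$ of $\rho$ over a dense open subset $U$ of $G$, and put $\alpha_\chi=s^*\psi^*\beta_\chi\in\Br_1(U)$. Since $K$ contains $\psi(Z_0(k_v))$, one has
\begin{equation}\label{eval} \inv_v\alpha_\chi(\rho(h))=\chi(\theta_v(\psi(h)))\qquad\text{for }h\in H(k_v)\text{ with }\rho(h)\in U(k_v). \end{equation}
For almost all $v$ the function $\chi\circ\theta_v$ vanishes on $\mathcal Q(O_v)$, and hence on $Y_v$ by \eqref{yv}. So $\alpha_\chi$ vanishes on $U(k_v)\cap\mathcal X(O_v)$, and $\alpha_\chi\in\Br(X)$ by Proposition \ref{har}. It lies in $\Br_1(X)$ because $\Br(X_{\bar k})$ injects into $\Br(U_{\bar k})$. For $v\in S_f$ it vanishes on the dense subset $U(k_v)$ of $X(k_v)$. Hence $\alpha_\chi\in\Br_{1,S}(X)$.

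\emph{Step 2. There is $y\in Y$ with $\theta(y)\in C_1$.} We first check that $\theta_v(Y_v)$ is compact. In characteristic $0$ the group $C$ is finite. In characteristic $p$, let $K_v\subset Q(k_v)$ be a compact open subgroup which stabilizes $Y_v$. The kernel $Z'$ of $\theta_v$ on $Z(k_v)$ has finite index. By Proposition \ref{local}, $Q(k_v)$ is a finite union of sets $K_vgZ'$. So $\theta_v(Y_v)$ is a finite union of compact sets $\theta_v(K_vg)$.

Now approximate $x_v$ by a sequence of points $\rho(h_n)\in U(k_v)\cap W_v$. Choose $y_v\in Y_v$ such that $\theta_v(y_v)$ is a cluster point of the sequence $\theta_v(\psi(h_n))$. Evaluation of a Brauer class is locally constant, so \eqref{eval} gives
\[ \chi(\theta_v(y_v))=\inv_v\alpha_\chi(x_v) \]
for all characters $\chi$ of $C/C_1$ simultaneously. For $v\notin\Sigma$ we may take $y_v\in\mathcal Q(O_v)$, by \eqref{yv}. Then $y=(y_v)$ lies in $Y$. By Step 1,
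\[ \chi(\theta(y))=\sum_v\inv_v\alpha_\chi(x_v)=0 \]
for all $\chi$, so $\theta(y)\in C_1$.

\emph{Step 3. The set $Y$ meets $Q(k)$.} By the definition of the finite group $C_1$, there are distinct places $v_1,\dots,v_r\notin\Sigma$ and elements $z_i\in Z_{v_i}$ with $\sum_i\theta_{v_i}(z_i)=-\theta(y)$. Replace $y_{v_i}$ by $y_{v_i}z_i$, which lies in $Y_{v_i}$ by \eqref{yv}. Then $\theta(y)=0$. After translating $y$ by an element of $K$, we have $y\in Y$ and $\Phi(y)\in j+\Lambda$ for some $j\in J(k)$.

Thus $\Phi(y_v)=j$ for all $v\notin S_f$. Since $\Phi$ is a closed immersion, $j=\Phi(y_0)$ with $y_0\in Q(k)$, and $y_0=y_v\in Y_v$ for all $v\notin S_f$. For $v\in S_f$ one has $Y_v=Q(k_v)$. Hence $y_0\in Y$, and Lemma \ref{lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}] (1) As $X$ is proper, a basic open subset of $X(\A_k)$ imposes no condition at almost all places. Choose such a place $v$ at which a maximal torus of $G$ splits. Then $G$ is $\{v\}$-isotropic, and Theorem \ref{main} applies with $S=\{v\}$.

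(2) For reductive $G$ we can take $k_1/k$ separable in Proposition \ref{cover}. Then $H$ is reductive and $J=Q$ is a torus. In Lemma \ref{char} the group $\widehat M$ is \'etale, so the classes $\alpha_\chi$ vanish over $k^s$. They are constant by the Hochschild-Serre spectral sequence. The proof above uses only orthogonality to these classes, so it applies to every adelic point.
\end{proof}

\section{Appendix}

Over number fields, the case $X=G$ shows that the isotropy condition cannot be dropped (see the appendix of \cite{CX}). Over function fields this case gives no counterexample to strong approximation with Brauer-Manin obstruction, because $G(\A_k)^{\Br(G)}=G(k)$ for affine $G$. Groupic varieties do give one.

\begin{prop} Let $k$ be a global function field of characteristic $p\ne2$, and let $S=\{v_0\}$. There are a simply connected semi-simple group $G$ and a smooth $G$-groupic variety $X$ such that $X(k)$ is not dense in the image of $X(\A_k)^{\Br(X)}$ in $X(\A_k^S)$.
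\end{prop}

\begin{proof} Fix a place $v_1\neq v_0$. Choose $a,b\in k^\times$ such that $a$ is not a square at $v_0$, $b$ is a square at $v_0$, and $k_{v_1}(\sqrt a,\sqrt b)$ has degree $4$ over $k_{v_1}$. Put $k_1=k(\sqrt a)$ and $L=k(\sqrt a,\sqrt b)$. Let $T_1$ and $T$ be the tori of elements of norm one in $k_1$ and $L$. The quaternion algebra $B$ ramified exactly at $v_0$ and $v_1$ contains $k_1$, so $T_1\subset G_1=SL_1(B)$. Embed $T$ in $G=G_1\times SL_4$ by the norm $N_{L/k_1}$ and the regular representation. Let $T^c$ be a smooth projective equivariant compactification of $T$ (see \cite{CHS}). Then $X=G\times^TT^c$ is a smooth $G$-groupic variety which contains $T^c$.

For $u=y/\bar y\in T_1(k_v)$, let $\epsilon_v(u)$ be the Hilbert symbol $(y\bar y,b)_v$. These characters satisfy the product formula on $T_1(k)$, and $\epsilon_{v_0}=1$. For almost all $v$, the character $\epsilon_v$ is trivial on $\mathcal T_1(O_v)$ and on $N_{L/k_1}(T(k_v))$. Indeed, $T_1(k_v)=\mathcal T_1(O_v)$ if $v$ is inert in $k_1$, and $\epsilon_v(u_1,u_1^{-1})=(u_1,b)_v$ if $v$ splits.

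Choose $y\in k_{v_1}(\sqrt a)^\times$ whose Hilbert symbol with $b$ over this field is $-1$. Then $y/\bar y$ has trivial symbol with $b$, so $y/\bar y=N_{L/k_1}(t)$ with $t\in T(k_{v_1})$. By the projection formula, $\epsilon_{v_1}(y/\bar y)=-1$. Define $x\in T^c(\A_k)$ by $x_{v_1}=t$ and $x_v=1$ for $v\ne v_1$.

The point $x$ is orthogonal to $\Br(X)$. Indeed, classes of order $n$ prime to $p$ are constant, because $H^i(G_{\bar k},\mu_n)=0$ for $i=1,2$. Classes of $p$-power order are constant on $T^c$, because $T^c_L$ is rational and so $\Br(T^c)/\Br(k)$ is killed by $4$.

Suppose that $g\in X(k)$ is very close to $x$ in $X(\A_k^S)$. Then $g=(g_1,g_2)\in G(k)$. The variety $X$ maps to the affine variety $G_1/T_1$, and $G_1(k_{v_0})$ is compact. So the image of $g$ lies in a fixed compact subset of $(G_1/T_1)(\A_k)$, hence in a fixed finite set. Being close to the base point, it is the base point, and $g_1\in T_1(k)$. Outside a fixed finite set of places one has
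\[ g\in\mathcal X(O_v)\cap G(k_v)=\mathcal G(O_v)\cdot T(k_v), \]
so $g_1\in\mathcal T_1(O_v)\cdot N_{L/k_1}(T(k_v))$ and $\epsilon_v(g_1)=1$. At the remaining places other than $v_0$, the point $g$ is close to $x_v$. Hence $\epsilon_v(g_1)=-1$ exactly for $v=v_1$. This contradicts the product formula.
\end{proof}

Theorem \ref{main} also fails over function fields for $S=\emptyset$, even if $G=\Gm^2$. Let $X$ be obtained from the affine plane by blowing up the origin and then a torus-fixed point of the exceptional line. The fiber over the origin consists of two projective lines meeting in a rational point, and every class in $\Br(X)$ restricts to the same constant on both. Take an adelic point of this fiber which lies only on the first line at one place and only on the second line at another. It is orthogonal to $\Br(X)$. Since $k^2$ is discrete in $\A_k^2$, a rational point close to it would lie in the fiber. But no rational point of the fiber is close to it at both places.

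\end{document}
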